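# Fundamental Limits of Hardware-Limited Task-Based Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract**—Signals are commonly acquired by linear analog combining followed by scalar analog-to-digital converters (ADCs). The best accuracy of this architecture has been characterized only under restrictions such as linear digital processing, special combiners, or additive models of the quantization error. In this work we remove these restrictions for Gaussian linear estimation tasks. We prove a sharp inequality: the variance which several ADCs explain jointly is at most the sum of the variances they explain separately. For white tasks, it yields the exact minimal distortion whenever there are no more ADCs than dimensions. It also shows that at rates $R\le1$ the minimal distortion is $1-2R/\pi$, however many ADCs are used. For arbitrary spectra, we prove a dimension-free gap from vector quantization at every positive rate, and determine the gap at high resolution. It equals $4.35$ dB, plus an explicit spectral term when the ADCs are identical. Finally, we show that the gap vanishes at every rate if the cost is the entropy of the ADC outputs instead of their number of bits.

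## I. Introduction

Analog-to-digital conversion is the first lossy step in most signal processing systems. Vector quantizers give the best tradeoff between bits and accuracy [1], but practical converters compare one scalar at a time with a set of thresholds. When the goal is to estimate a parameter vector, the signal can be combined linearly before conversion so that the bits are spent on this task. Shlezinger, Eldar and Rodrigues [2] called this architecture *hardware-limited task-based quantization*, and asked how well it can perform relative to vector quantization.

The analysis in [2], and its extensions in [3], [4], assume linear digital processing and dithered uniform ADCs which are not overloaded. Bernardo et al. [5] treated non-uniform ADCs, with linear digital processing and uncorrelated ADC inputs. The closest converse to ours is due to Shevchenko et al. [6]. For white Gaussian data and odd scalar nonlinearities, they found the optimum over all combiners with at most one output per dimension, assuming a *linear* decoder. For the sign function it equals $1-2R/\pi$. The classical optimality results for the Karhunen–Loève transform (KLT) [7], [8] likewise use square transforms and linear reconstruction.

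These restrictions matter. With more ADCs than dimensions, nonlinear reconstruction improves even the order of the error [9]. The known converses for general decoders rest on counting cells [10] or on information bounds valid for all quantizers [11], and do not give the sharp constants. Polynomial analog processing attains the vector quantization limit [12]. To our knowledge, the limit for linear analog processing has remained unknown even for a white task and one-bit ADCs. The binary counterpart of this question, on linear encoders of Bernoulli sources, was posed by Massey and settled by Ancheta and by Wu [13].

When the ADC outputs are entropy coded, conventional transform coding loses $1.53$ dB at high rates [14]. Rare threshold crossings are known to be efficient at low rates [15]. Sparse regression codes [16] and multi-layer ternary codes [17] approach the rate-distortion function by repeatedly encoding a residual. This requires feedback, which the architecture of [2] does not have.

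### A. Main Contributions

We allow any number of ADCs, any combining matrix, any thresholds, and any digital processing.

We first prove that the variance explained by ADCs observing a Gaussian vector is subadditive (Theorem 1). This solves the design problem exactly for white tasks, both with at most one ADC per dimension and at rates of at most one bit per dimension (Corollary 1). It also implies that scalar ADCs stay bounded away from the vector quantization limit, for every spectrum and every positive rate (Theorem 2).

Next, we find the optimal high-resolution distortion for general spectra, uniformly in the dimension (Theorem 3). With identical ADCs, the high-resolution form of the combiner of [2] is asymptotically optimal among all systems, once Lloyd–Max thresholds are used. With unequal resolutions, the same holds for the KLT with bit allocation.

Finally, we show that one layer of identical comparators, followed by lossless coding, attains the rate-distortion function at every rate (Theorem 4).

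### B. Organization and Notations

Section II formulates the problem. Sections III, IV and V study finite resolution, high resolution and entropy coding, respectively. Section VI gives applications, and Section VII concludes. Proofs are in the appendix.

Vectors and matrices are boldface. The standard Gaussian density and distribution function are $\phi$ and $\Phi$, the binary entropy function is $h_{\rm b}$, and $a^+=\max(a,0)$. Logarithms are to base 2 unless written $\ln$.

## II. Preliminaries and Problem Statement

### A. Preliminaries in Quantization Theory

**Definition 1 (ADC).** An ADC of resolution $M$ is a map $Q$ which partitions the real line into at most $M$ intervals, called cells, and outputs the index of the cell containing its input. Its *gain* is $G(Q)=\operatorname{Var}(\mathbb E\{z|Q(z)\})$, where $z\sim\mathcal N(0,1)$.

The largest gain at resolution $M$ is $1-d_M$, where $d_M$ is the mean-squared error (MSE) of the Lloyd–Max quantizer. We have $d_2=1-2/\pi$, and the Panter–Dite formula [1] states that
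$$\lim_{M\to\infty}M^2d_M=c_0\triangleq\frac1{12}\Big(\int\phi^{1/3}\Big)^3=\frac{\pi\sqrt3}{2}.\tag{1}$$
A comparator with threshold $t$ has gain $J(t)=\phi(t)^2/[\Phi(t)(1-\Phi(t))]$, which is an integrable function of $t$.

For a Gaussian vector whose covariance has eigenvalues $\lambda_i^2$, the distortion-rate function is given in terms of a water level $\theta$ by
$$D_{\rm VQ}(B)=\sum_i\min(\theta,\lambda_i^2),\qquad B=\sum_i\tfrac12\Big(\log\frac{\lambda_i^2}{\theta}\Big)^+.\tag{2}$$
It is convex, with slope $-2\theta\ln2$. No description having mutual information at most $B$ with the vector achieves a smaller MSE, and vector quantization of many independent snapshots approaches it [18].

We also use two analytic facts. Prékopa's theorem [19] states that marginals of log-concave functions are log-concave. The I-MMSE identity [20] states that, for $\boldsymbol u$ with finite second moments and independent $\boldsymbol n\sim\mathcal N(\boldsymbol0,\boldsymbol I)$, the derivative of $I(\boldsymbol u;\sqrt{\mathsf{snr}}\,\boldsymbol u+\boldsymbol n)$ in $\mathsf{snr}$, in nats, is half the minimal MSE of estimating $\boldsymbol u$ from this observation.

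### B. Problem Formulation

A vector $\boldsymbol s$ is estimated from $\boldsymbol x\sim\mathcal N(\boldsymbol0,\boldsymbol\Sigma_x)$, where $\boldsymbol\Sigma_x$ is non-singular and $\tilde{\boldsymbol s}=\mathbb E\{\boldsymbol s|\boldsymbol x\}=\boldsymbol\Gamma\boldsymbol x$. Let $\lambda_1\ge\dots\ge\lambda_k>0$ be the non-zero singular values of $\boldsymbol\Gamma\boldsymbol\Sigma_x^{1/2}$, and let $\boldsymbol\Lambda=\operatorname{diag}(\lambda_i)$. The task is *white* if all the $\lambda_i$ are equal.

A system applies $p$ ADCs of resolutions $M_1,\dots,M_p$ to $p$ linear combinations of $\boldsymbol x$, possibly with independent dither. It then computes an arbitrary function $\hat{\boldsymbol s}$ of the outputs $\boldsymbol y=(y_1,\dots,y_p)$. Its distortion is $D=\mathbb E\|\tilde{\boldsymbol s}-\hat{\boldsymbol s}\|^2$, which is its excess MSE over unquantized estimation.

We write $D^*(B)$ for the infimum of $D$ subject to $\sum_j\log M_j\le B$, and $D^*_{\rm id}(B)$ for the infimum when the ADCs are also identical, as in [2]. The rate is $R=B/k$. Analog combining across independent snapshots is included, since it amounts to repeating the $\lambda_i$.

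The singular value decomposition gives $\tilde{\boldsymbol s}=\boldsymbol U\boldsymbol\Lambda\boldsymbol u$, where $\boldsymbol U$ has orthonormal columns and $\boldsymbol u\sim\mathcal N(\boldsymbol0,\boldsymbol I_k)$ is a linear function of $\boldsymbol x$. Each ADC input is a linear form in $\boldsymbol u$ plus an offset independent of $\boldsymbol u$. Revealing the offsets to the digital stage can only help, and fixing them merely shifts the thresholds. Our lower bounds on $D$ depend on the ADCs only through their resolutions. It therefore suffices to consider
$$y_j=Q_j(z_j),\quad z_j=\boldsymbol a_j^T\boldsymbol u,\quad\|\boldsymbol a_j\|=1,\quad M_j\ge2,$$
with the optimal digital processing, for which
$$D=\operatorname{Tr}(\boldsymbol\Lambda^2\boldsymbol C),\qquad\boldsymbol C\triangleq\mathbb E\{\operatorname{Cov}(\boldsymbol u|\boldsymbol y)\}.$$

A threshold $t$ of $Q_j$ defines the hyperplane $\{\boldsymbol a_j^T\boldsymbol u=t\}$. We assume that these hyperplanes are distinct. Deleting a duplicate leaves $\boldsymbol C$ unchanged and increases no gain or resolution.

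## III. Hardware-Limited Quantization at Finite Resolution

### A. Subadditivity of the Explained Variance

Seen from the input of one ADC, the outputs of the others form an observation with a log-concave likelihood. The following lemma shows that, on average, such an observation moves the estimate toward a threshold when the input lies on that threshold.

**Lemma 1.** *Let $z$ have a positive density and finite mean $c$ on an interval $I$ with finite left endpoint $b$. Let $\omega$ be an observation whose likelihood $f_\omega(z)$, a probability density in $\omega$ with respect to a measure $\nu$, is log-concave in $z\in I\cup\{b\}$ for every $\omega$. Assume that $m(\omega)=\mathbb E\{z|\omega\}$ is defined for almost every $\omega$ generated at $z=b$. Then*
$$c-\int m(\omega)f_\omega(b)\,d\nu\ \ge\ \mathbb E\big\{(z_2-z_1)^+\min(\tau,1-\tau)\,\chi(z_2)\big\}\ \ge\ 0,\tag{3}$$
*where $z_1,z_2$ are independent copies of $z$, $\tau=\frac{z_1-b}{z_2-b}$, and $\chi(z)=\int\big(\sqrt{f_\omega(z)}-\sqrt{f_\omega(b)}\big)^2d\nu$.*

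*Proof:* See Appendix A.

The divergence theorem expresses the explained variance through the jumps of the optimal estimate across the thresholds. Lemma 1 bounds these jumps, which gives our main inequality.

**Theorem 1.** *For every $k$ and $p$, all unit vectors $\boldsymbol a_j$, and all ADCs $Q_j$,*
$$k-\mathbb E\big\|\boldsymbol u-\mathbb E\{\boldsymbol u|\boldsymbol y\}\big\|^2\ \le\ \sum_{j=1}^pG(Q_j).\tag{4}$$
*Equality holds when the $\boldsymbol a_j$ are orthogonal.*

*Proof:* See Appendix B.

The left side of (4) is also the trace of the Fisher information in $\boldsymbol y$ about the mean of $\boldsymbol u$. The interval structure of the cells is essential. Two binary quantizers with general cells can each explain almost nothing, while their exclusive-or reveals the sign of the input.

### B. Optimal Systems

**Corollary 1.** *Let $r$ be the multiplicity of $\lambda_1$. Every system satisfies*
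$$D\ \ge\ \sum_{i=1}^k\lambda_i^2-\lambda_1^2\sum_{j=1}^p(1-d_{M_j}).\tag{5}$$
*If $p\le r$, equality is attained by Lloyd–Max quantization of $u_1,\dots,u_p$ with linear digital processing. Moreover, for every integer $0\le B\le r$,*
$$D^*(B)=D^*_{\rm id}(B)=\sum_{i=1}^k\lambda_i^2-\frac2\pi B\lambda_1^2.\tag{6}$$

*Proof:* Since $\boldsymbol I-\boldsymbol C\succeq\boldsymbol 0$, we have $D\ge\operatorname{Tr}\boldsymbol\Lambda^2-\lambda_1^2\operatorname{Tr}(\boldsymbol I-\boldsymbol C)$, and (5) follows from (4). The equality case is immediate. Next, $1-d_M\le\frac2\pi\log M$, with equality for $M=2$, because $\frac2\pi\log3>1$. This gives the lower bound in (6), which $B$ sign quantizers attain. ∎

For a white task $r=k$. Thus (5) is the exact optimum for all resolutions whenever $p\le k$, which is the range recommended in [2]. In this range, neither correlated ADC inputs nor nonlinear digital processing can help.

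### C. Comparison to Vector Quantization

Applying Theorem 1 to noisy versions of the signal gives a converse for all spectra and rates.

**Theorem 2.** *There is a universal constant $c_1>0$ such that, for every task and every $B>0$ with water level $\theta$,*
$$D^*(B)\ \ge\ D_{\rm VQ}(B)+\psi\Big(\frac{\theta B}{\operatorname{Tr}\boldsymbol\Lambda^2}\Big)\operatorname{Tr}\boldsymbol\Lambda^2,\qquad\psi(x)\triangleq\sup_{0<\sigma\le1/2}\Big(\frac{c_1x\sigma}{\log(1/\sigma)}-\sigma^2\Big).$$

*Proof:* See Appendix C.

The function $\psi$ is strictly positive for $x>0$, and its argument does not change when snapshots are combined. Hence, no amount of linear analog memory closes the gap to vector quantization.

## IV. Hardware-Limited Quantization at High Resolution

We now determine the size of this gap at high rates. Let $\lambda_{\rm g}$ and $\lambda_{\rm a}$ be the geometric and arithmetic means of $\lambda_1,\dots,\lambda_k$.

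**Theorem 3.** *Fix $\kappa\ge1$. As $R\to\infty$, uniformly over all $k$ and all tasks with $\lambda_1/\lambda_k\le\kappa$,*
$$D^*(kR)=(1+o(1))\,\frac{\pi\sqrt3}{2}\,k\lambda_{\rm g}^2\,2^{-2R},\tag{7}$$
$$D^*_{\rm id}(kR)=(1+o(1))\,\frac{\pi\sqrt3}{2}\,k\lambda_{\rm a}^2\,2^{-2R}.\tag{8}$$
*Both are attained with $p=k$, Lloyd–Max ADCs, and linear digital processing.*

*Proof:* See Appendix D.

For large $R$ we have $D_{\rm VQ}(kR)=k\lambda_{\rm g}^22^{-2R}$. Scalar ADCs therefore cost exactly $4.35$ dB, and requiring them to be identical costs a further $20\log_{10}(\lambda_{\rm a}/\lambda_{\rm g})$ dB. The waterfilling distortion of [2, Thm. 1] has the same high-resolution form as (8), with a constant determined by the dithering model. Theorem 3 shows that this form is a fundamental limit, and identifies the true constant.

The uniformity in $k$ is the main difficulty. For fixed $k$, an additional high-resolution ADC is too expensive to be useful. For large $k$, many additional ADCs fit in a negligible fraction of the budget, and the converse must account for them.

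## V. Hardware-Limited Quantization with Entropy Coding

In [2] the bit budget represents memory. If the ADC outputs are compressed losslessly before storage, the memory required is essentially $H(\boldsymbol y)$. Shannon's converse still gives $D\ge D_{\rm VQ}(H(\boldsymbol y))$, and this bound turns out to be tight.

**Theorem 4.** *For every $\epsilon>0$ and $\beta>1$ there are $k_0$ and $C_0$ with the following property. Let $k\ge k_0$, and let $B$ have a water level $\theta\ge\lambda_1^2/\beta$. Then there is a system with at most $C_0k$ identical one-bit ADCs and affine digital processing such that*
$$H(\boldsymbol y)\le B+\epsilon k,\qquad D\le D_{\rm VQ}(B)+\epsilon\theta k.$$

*Proof:* See Appendix E.

The construction uses many comparators which rarely fire, and no feedback. Thus the $1.53$ dB loss of entropy-coded transform coding is not inherent in linear transforms and scalar quantizers. The price is that the outputs must be coded jointly, and that $C_0$ grows rapidly as $\epsilon\to0$.

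## VI. Applications and Numerical Examples

Consider the estimation of $k$ i.i.d. Gaussian channel taps from orthogonal, equal-energy pilots in white Gaussian noise. This task is white. With $\lambda_i=1$, our results give the following optimal distortions per dimension, where $d_4$ and $d_8$ are the tabulated Lloyd–Max values.

| Rate $R$ | Systems allowed | Optimum | $D_{\rm VQ}/k$ | Gap |
|---|---|---|---|---|
| $1/2$ ($k$ even) | all | $0.6817$ | $0.5$ | $1.35$ dB |
| $1$ | all | $0.3634$ | $0.25$ | $1.62$ dB |
| $2$ | identical ADCs, $p\le k$ | $0.1175$ | $0.0625$ | $2.74$ dB |
| $3$ | identical ADCs, $p\le k$ | $0.0345$ | $0.0156$ | $3.45$ dB |
| $\to\infty$ | all | $\sim c_02^{-2R}$ | $2^{-2R}$ | $4.35$ dB |

If instead half of the $\lambda_i$ equal $1$ and half equal $0.1$, the high-resolution gap with identical ADCs is $9.15$ dB.

In [12], two three-level ADCs were applied to linear combinations of two snapshots of a scalar Gaussian task. Combining the snapshots was found numerically to give a negligible gain. By Corollary 1, this gain is exactly zero.

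## VII. Conclusions

We characterized the limits of linear analog combining with scalar ADCs for Gaussian linear tasks, with no restriction on the digital processing. The optimum was found exactly for white tasks with $p\le k$ or $R\le1$, and asymptotically at high resolution for general spectra. The gap to vector quantization is positive at every rate when ADC bits are counted, and zero when entropy is counted. The exact optimum at intermediate rates, for non-white tasks or for $p>k$, remains open. Our converses do not cover non-monotone quantizers or feedback to the analog stage.

## Appendix

### A. Proof of Lemma 1

Fix $t$ in the interior of $I$, and put
$$q=\Pr(z>t),\quad\alpha=\mathbb E\{f_\omega(z)|z\le t\},\quad\beta=\mathbb E\{f_\omega(z)|z>t\}.$$
Consider $\omega$ for which $f_\omega(b)>0$ and $m(\omega)$ is defined. Log-concavity then gives $\alpha>0$. By Bayes' rule and the convexity of $1/x$,
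$$\Pr(z>t|\omega)=\frac{q\beta}{(1-q)\alpha+q\beta}\le q^2+q(1-q)\frac\beta\alpha.\tag{A.1}$$

If $z_1\le t<z_2$, then $z_1=(1-\tau)b+\tau z_2$, so $f_\omega(z_1)\ge f_\omega(b)^{1-\tau}f_\omega(z_2)^\tau$. Jensen's inequality, with the convention $0/0=0$, yields
$$f_\omega(b)\frac\beta\alpha\le\mathbb E\Big\{\frac{f_\omega(b)f_\omega(z_2)}{f_\omega(z_1)}\,\Big|\,z_1\le t<z_2\Big\}\le\mathbb E\big\{f_\omega(b)^\tau f_\omega(z_2)^{1-\tau}\,\big|\,z_1\le t<z_2\big\}.$$

We next use the refined Young inequality of Kittaneh and Manasrah [21],
$$x^\tau y^{1-\tau}\le\tau x+(1-\tau)y-\min(\tau,1-\tau)(\sqrt x-\sqrt y)^2.$$
For $\tau\le\frac12$ it is the inequality of weighted means applied to $\sqrt{xy}$ and $y$, and the other case is symmetric. Since each $f_\omega(z)$ integrates to one over $\omega$, combining these bounds with (A.1) gives
$$\int\Pr(z>t|\omega)f_\omega(b)\,d\nu\le\Pr(z>t)-\mathbb E\{\mathbf 1(z_1\le t<z_2)\min(\tau,1-\tau)\chi(z_2)\}.$$
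Integrating over $t\in I$ proves (3). ∎

### B. Proof of Theorem 1

We prove a version with side information, which is needed later. Fix $\sigma\in(0,1]$ and $\rho=\sqrt{1-\sigma^2}$. Let $\boldsymbol v=\rho\boldsymbol u+\sigma\boldsymbol n$, with independent $\boldsymbol n\sim\mathcal N(\boldsymbol0,\boldsymbol I_k)$. Let $\mathcal S$ be a set of ADCs whose vectors $\boldsymbol a_l$ are linearly independent, and put $\mathcal G=(\boldsymbol v,\boldsymbol z_{\mathcal S})$.

If $\boldsymbol a_j$ lies in the span of $\{\boldsymbol a_l\}_{l\in\mathcal S}$, set $T_j=0$. Otherwise, let $\omega_j$ consist of $\mathcal G$ and all the outputs except $y_j$. For each cell $I$ of $Q_j$ put $m_I=\mathbb E\{z_j|\omega_j,z_j\in I\}$. The *share* of ADC $j$ is
$$T_j=\sum_t\phi(t)\,\mathbb E\{m_{I_t^+}-m_{I_t^-}\,|\,z_j=t\},$$
where $t$ runs over the thresholds of $Q_j$, and $I_t^+$, $I_t^-$ are the cells just above and below $t$.

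**Lemma B.1.** *The shares satisfy:*

1. $\sum_jT_j=k-|\mathcal S|-\sigma^{-2}\,\mathbb E\{\operatorname{Tr}\operatorname{Cov}(\boldsymbol u|\boldsymbol y,\mathcal G)\}$.
2. $T_j\le G(Q_j)\le1$.
3. *If $\sigma^2\le\frac12$, then $T_j\le\sigma M_j\int J$.*

*Proof of 1).* Given $\mathcal G$, the vector $\boldsymbol u$ is Gaussian on an affine slice of dimension $k'=k-|\mathcal S|$. It has a density $\pi$ on the slice, a mean $\boldsymbol\mu$, and covariance $\sigma^2\boldsymbol P$, where $\boldsymbol P$ is the projection onto the directions of the slice. Almost surely, no hyperplane contains the slice and no two hyperplanes cut it in the same set. Indeed, either event requires a fixed non-zero linear form in $\boldsymbol z_{\mathcal S}$ to take a prescribed value.

The hyperplanes divide the slice into convex polyhedra, on each of which $\boldsymbol y$ is constant. Let $\mathcal K$ be one of them, with centroid $\bar{\boldsymbol u}$ under $\pi$. Apply the divergence theorem to the field $(\boldsymbol u-\bar{\boldsymbol u})\pi(\boldsymbol u)$. Since $\nabla\pi=-\sigma^{-2}(\boldsymbol u-\boldsymbol\mu)\pi$, the volume integral equals
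$$\pi(\mathcal K)\big(k'-\sigma^{-2}\operatorname{Tr}\operatorname{Cov}(\boldsymbol u|\mathcal K,\mathcal G)\big).$$

On a facet contained in $\{z_j=t\}$, the outward normal component of $\boldsymbol u-\bar{\boldsymbol u}$ is $|\boldsymbol a_j^T\bar{\boldsymbol u}-t|/\|\boldsymbol P\boldsymbol a_j\|$. Almost every point of this hyperplane borders exactly two polyhedra, which have the same value of $\omega_j$. Their contributions add to $(m_{I_t^+}-m_{I_t^-})/\|\boldsymbol P\boldsymbol a_j\|$. In particular, both conditional means are defined there.

Finally, surface measure multiplied by $\pi/\|\boldsymbol P\boldsymbol a_j\|$ equals the density of $z_j$ at $t$ given $\mathcal G$, multiplied by the law of $\boldsymbol u$ given $\mathcal G$ and $z_j=t$. Summing over the polyhedra and averaging over $\mathcal G$ by Bayes' rule proves 1).

*Proof of 2).* Assume that $\boldsymbol a_j$ is outside the span. Given $z_j=z$, the vector $\mathcal G$ is a non-degenerate Gaussian with mean affine in $z$ and fixed covariance. Given also $\mathcal G$, the probability of any value of the other outputs is the probability that a Gaussian vector, with mean affine in $z$ and fixed covariance, lies in a convex polyhedron. By Prékopa's theorem, the likelihood of $\omega_j$ is log-concave in $z$.

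For a cell $I=(b,b']$, let $p_I$ and $c_I$ be its probability and mean. Then $p_Ic_I=\phi(b)-\phi(b')$ and $G(Q_j)=\sum_Ip_Ic_I^2$. Therefore
$$G(Q_j)-T_j=\sum_I\Big[\phi(b)\big(c_I-\mathbb E\{m_I|z_j=b\}\big)+\phi(b')\big(\mathbb E\{m_I|z_j=b'\}-c_I\big)\Big],\tag{B.1}$$
where terms with an infinite endpoint are omitted. Every term is non-negative, by Lemma 1 and its mirror image. This proves 2).

Taking $\sigma=1$ and $\mathcal S=\emptyset$ in 1) and 2) proves Theorem 1.

*Proof of 3).* Given $\mathcal G$, we have $z_j\sim\mathcal N(\mu_j,\sigma_j^2)$ with $\sigma_j\le\sigma$. The share $T_j$ is the average of the shares within the slices. By 2), applied within a slice, each of these is at most the gain of $Q_j$ after standardizing its input. Regard $Q_j$ as a bank of at most $M_j-1$ comparators. Theorem 1 with $k=1$ bounds this gain by $\sum_tJ((t-\mu_j)/\sigma_j)$. The variable $\mu_j\sim\mathcal N(0,1-\sigma_j^2)$ has density at most one, so each term has mean at most $\sigma\int J$. ∎

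### C. Proof of Theorem 2

Let $\boldsymbol v$ be as in Appendix B, with $\sigma\le\frac12$. We first show that
$$I(\boldsymbol y;\boldsymbol v)\le\sum_jI(y_j;\boldsymbol v).\tag{C.1}$$
For $\boldsymbol v'=\sqrt{\mathsf{snr}}\,\boldsymbol u+\boldsymbol n$ we have $I(\boldsymbol y;\boldsymbol v')=I(\boldsymbol u;\boldsymbol v')-I(\boldsymbol u;\boldsymbol v'|\boldsymbol y)$. By the I-MMSE identity, its derivative in $\mathsf{snr}$ is proportional to the reduction in MSE obtained by observing $\boldsymbol y$ in addition to $\boldsymbol v'$. Given $\boldsymbol v'$, the vector $\boldsymbol u$ is a shifted and scaled white Gaussian. Theorem 1 therefore bounds this reduction by the sum of the reductions due to the individual $y_j$. Integrating up to $\mathsf{snr}=\rho^2/\sigma^2$ gives (C.1).

Next, we claim that for a universal $c_1>0$,
$$I(y_j;\boldsymbol v)\le(1-\epsilon)\log M_j,\qquad\epsilon\triangleq\frac{c_1\sigma}{\log(1/\sigma)}.$$
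There are three cases.

- If $\log M_j\ge2\log(1/\sigma)$, then $I(y_j;\boldsymbol v)\le I(z_j;\boldsymbol v)=\log(1/\sigma)\le\frac12\log M_j$.
- If $Q_j$ has no threshold in $[-3,3]$, one cell has probability at least $0.99$. Then $H(y_j)\le h_{\rm b}(0.01)+0.01\log M_j\le0.1\log M_j$.
- Otherwise $\log M_j<2\log(1/\sigma)$ and there is a threshold $t\in[-3,3]$. Then $H(y_j|\boldsymbol v)\ge h_{\rm b}(\Phi(1))\Pr(|\rho\boldsymbol a_j^T\boldsymbol v-t|\le\sigma)$, which is at least a universal multiple of $\sigma$.

Hence $I(\boldsymbol y;\boldsymbol v)\le(1-\epsilon)B$. The vector $\boldsymbol\Lambda\boldsymbol v$ has the same law as $\boldsymbol\Lambda\boldsymbol u$, and $\rho\boldsymbol\Lambda\mathbb E\{\boldsymbol u|\boldsymbol y\}$ estimates it with MSE $\rho^2D+\sigma^2\operatorname{Tr}\boldsymbol\Lambda^2$. By Shannon's converse and the convexity of (2),
$$D+\sigma^2\operatorname{Tr}\boldsymbol\Lambda^2\ge D_{\rm VQ}((1-\epsilon)B)\ge D_{\rm VQ}(B)+\epsilon\theta B.$$
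Optimizing over $\sigma$ proves the theorem. ∎

### D. Proof of Theorem 3

We first show that if an ADC has a share close to one, the other observations hardly improve the estimate of its input.

**Lemma D.1.** *In the setting of Appendix B, let $\boldsymbol a_j$ be outside the span and let $0<h\le\frac12$. Suppose that each cell of $Q_j$ either has length at most $h$ and lies in $[-\frac1{2h},\frac1{2h}]$, or lies in $\{|z|\ge\frac1{4h}\}$. Then $\eta=\mathbb E\{z_j|\boldsymbol y,\mathcal G\}-\mathbb E\{z_j|y_j\}$ satisfies*
$$\mathbb E\eta^2\le64h^2(1-T_j)^{1/3}+3840h^4.$$

*Proof:* We have $\mathbb E\eta^2=\sum_Ip_I\operatorname{Var}(m_I|z_j\in I)$. Cells of the second kind contribute at most $\mathbb E\{z_j^2\mathbf 1(|z_j|\ge\frac1{4h})\}\le15(4h)^4=3840h^4$.

Let $I=(b,b+\Delta]$ be a cell of the first kind, and let $z$ have the law of $z_j$ given $I$. Since $\phi$ varies by a factor less than $2$ on $I$, the density of $z$ lies in $[\frac1{2\Delta},\frac2\Delta]$, and $\phi(b)\ge\frac{p_I}{2\Delta}$.

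Put $X_I=\Delta^{-2}\mathbb E\{\chi(z)(z-b)^2\}$. Because $\int_0^1(1-\tau)\min(\tau,1-\tau)d\tau=\frac18$, the middle term of (3) is at least $\Delta X_I/16$. Summing over the cells of the first kind, (B.1) gives
$$\sum_Ip_IX_I\le32(1-T_j).\tag{D.1}$$

Now let $g=\sqrt{f_\omega(z)}$. By the Cauchy–Schwarz inequality,
$$\operatorname{Cov}(z,g^2)^2=\big(\mathbb E\{(z-c_I)(g-\mathbb Eg)(g+\mathbb Eg)\}\big)^2\le4\Delta^2\operatorname{Var}(g)\,\mathbb Eg^2.$$
It follows that
$$\operatorname{Var}(m_I|z_j\in I)=\int\frac{\operatorname{Cov}(z,g^2)^2}{\mathbb Eg^2}\,d\nu\le4\Delta^2\int\operatorname{Var}(g)\,d\nu\le4h^2\,\mathbb E\chi(z).$$
Since $\chi\le2$, splitting at $z-b=x\Delta$ gives $\mathbb E\chi(z)\le4x+X_I/x^2$ for every $x>0$. Hence $\mathbb E\chi(z)\le5X_I^{1/3}$. The lemma follows from (D.1), Jensen's inequality, and $20\cdot32^{1/3}<64$. ∎

We normalize $\lambda_k=1$. Below, $o(1)$ denotes quantities bounded by functions of $R$ and $\kappa$ alone which vanish as $R\to\infty$. For the converse we may assume $D\le3\kappa^2k2^{-2R}$, since otherwise both lower bounds hold. Then $\operatorname{Tr}\boldsymbol C\le3\kappa^2k2^{-2R}$.

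*Step 1: Selecting the essential ADCs.* Call ADC $j$ *fine* if $\log M_j\ge R-\sqrt R$. For $R\ge4$, the number of fine ADCs satisfies $n_{\rm f}\le k(1+2/\sqrt R)$.

Let $\gamma=R^{1/100}$ and $h_j=\gamma^2/M_j$. To the thresholds of each fine ADC, add the points of a grid of spacing $h_j$ which lie in $[-\frac1{2h_j},\frac1{2h_j}]$. Choose the grid offsets so that the hyperplanes remain distinct. Denote the refined outputs by $\boldsymbol y'$. They determine $\boldsymbol y$, and for large $R$ each refined ADC meets the cell condition of Lemma D.1. We keep $M_j$ for the original resolutions.

Apply Lemma B.1 to the refined system with $\sigma=2^{\sqrt R/2-R}$. There are at most $kR$ ADCs which are not fine. By part 3), their shares total at most $kR2^{-\sqrt R/2}\int J$. By part 1), every set $\mathcal S$ of fine ADCs with independent vectors satisfies
$$\sum_{j\text{ fine},\,j\notin\mathcal S}T_j\ge k-|\mathcal S|-\epsilon k,\qquad\epsilon\triangleq3\kappa^22^{-\sqrt R}+R2^{-\sqrt R/2}\int J.\tag{D.2}$$

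Put $\delta=n_{\rm f}-(1-\epsilon)k$. Taking $\mathcal S=\emptyset$ and using $T_j\le1$ shows that $\delta\ge0$. Also $\delta\le k(2/\sqrt R+\epsilon)$.

Let $L=R^{1/4}$, and build $\mathcal S$ greedily from the empty set. By (D.2), the $n_{\rm f}-|\mathcal S|$ remaining fine shares sum to at least $n_{\rm f}-|\mathcal S|-\delta$. As long as $n_{\rm f}-|\mathcal S|>L\delta$, one of them is therefore at least $1-1/L$. Its vector is outside the current span, because its share is positive. We append this ADC to $\mathcal S$ and recompute the shares.

The process ends with $\ell=|\mathcal S|$ satisfying $n_{\rm f}-\ell\le L\delta$, so $(1-o(1))k\le\ell\le k$. Every unselected fine ADC uses at least $R-\sqrt R$ bits. Hence
$$\sum_{j\in\mathcal S}\log M_j\le kR-(n_{\rm f}-\ell)(R-\sqrt R)\le\ell R+(\epsilon k-\delta)R+L\delta\sqrt R\le\ell(R+o(1)),\tag{D.3}$$
where we used $L\le\sqrt R$ and $\epsilon R\to0$.

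*Step 2: The errors of the selected ADCs.* Number these ADCs $1,\dots,\ell$ in order of selection, and let $\mathcal F_j=(\boldsymbol y',\boldsymbol v,z_1,\dots,z_{j-1})$. Write
$$z_j=\mathbb E\{z_j|y_j'\}+\eta_j+\xi_j,\qquad\xi_j\triangleq z_j-\mathbb E\{z_j|\mathcal F_j\}.$$
The $\xi_j$ are orthogonal to each other and to all square-integrable functions of $\boldsymbol y'$. By Lemma D.1,
$$\mathbb E\eta_j^2\le\gamma^4M_j^{-2}\big(64R^{-1/12}+3840h_j^2\big)=o(1)M_j^{-2}.\tag{D.4}$$

We next use the standard Panter–Dite estimate. At most $M_j(1+2/\gamma)+1$ refined cells meet $[-\gamma,\gamma]$, and on each of them $\phi$ is constant up to a factor $1+o(1)$. Such a cell $I$ contributes at least $\frac{1-o(1)}{12}(\int_I\phi^{1/3})^3$ to the MSE of $\mathbb E\{z_j|y_j'\}$. By the convexity of $x^3$, this MSE is at least $(c_0-o(1))M_j^{-2}$. It also equals $\mathbb E\xi_j^2+\mathbb E\eta_j^2$, so
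$$\mathbb E\xi_j^2\ge(c_0-o(1))M_j^{-2}.\tag{D.5}$$

*Step 3: The converse for (7).* Let $\boldsymbol A$ have rows $\boldsymbol a_1^T,\dots,\boldsymbol a_\ell^T$. Put $\boldsymbol e=\boldsymbol z_{\mathcal S}-\mathbb E\{\boldsymbol z_{\mathcal S}|\boldsymbol y\}$ and $\boldsymbol F=\boldsymbol A\boldsymbol\Lambda^{-2}\boldsymbol A^T$. The matrix $\boldsymbol\Lambda^{-1}\boldsymbol A^T\boldsymbol F^{-1}\boldsymbol A\boldsymbol\Lambda^{-1}$ is an orthogonal projection. Thus $\boldsymbol A^T\boldsymbol F^{-1}\boldsymbol A\preceq\boldsymbol\Lambda^2$, and
$$D\ge\mathbb E\{\boldsymbol e^T\boldsymbol F^{-1}\boldsymbol e\}.\tag{D.6}$$

Write $\boldsymbol A=\boldsymbol K^{1/2}\boldsymbol O$, where $\boldsymbol K=\boldsymbol A\boldsymbol A^T$ has unit diagonal and $\boldsymbol O\boldsymbol O^T=\boldsymbol I_\ell$. With $\boldsymbol\Psi=(\boldsymbol O\boldsymbol\Lambda^{-2}\boldsymbol O^T)^{-1/2}$, we have $\boldsymbol F=\boldsymbol K^{1/2}\boldsymbol\Psi^{-2}\boldsymbol K^{1/2}$. By interlacing, the eigenvalues of $\boldsymbol\Psi$ lie in $[1,\kappa]$ and dominate the $\ell$ smallest $\lambda_i$. Since $\ell/k\to1$, their geometric and arithmetic means are at least $(1-o(1))\lambda_{\rm g}$ and $(1-o(1))\lambda_{\rm a}$, respectively.

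The determinant of $\operatorname{Cov}(\boldsymbol e)$ is the product of the MSEs of predicting $e_j$ linearly from $e_1,\dots,e_{j-1}$. Each prediction error equals $z_j$ minus a function of $\mathcal F_j$, so $\det\operatorname{Cov}(\boldsymbol e)\ge\prod_j\mathbb E\xi_j^2$. Hadamard's inequality gives $\det\boldsymbol K\le1$. Applying the inequality of means to (D.6), and then (D.3) and (D.5), we obtain
$$D\ge\ell\Big(\det\boldsymbol\Psi^2\prod_j\mathbb E\xi_j^2\Big)^{1/\ell}\ge(1-o(1))\,c_0k\lambda_{\rm g}^22^{-2R}.$$

*Step 4: The converse for (8).* Now all the $M_j$ equal some $M$, and $\log M\le R+o(1)$ by (D.3). Fix $\vartheta>0$ and let $\boldsymbol N=(\boldsymbol F+\vartheta\boldsymbol I)^{-1}$. Then $\boldsymbol N\preceq\boldsymbol F^{-1}$ and $\boldsymbol N\preceq\vartheta^{-1}\boldsymbol I$.

The vector $\boldsymbol e-\boldsymbol\xi-\boldsymbol\eta$ is a function of $\boldsymbol y'$, and so is orthogonal to $\boldsymbol\xi$. By (D.6) and the triangle inequality for the norm $(\mathbb E\{\boldsymbol e^T\boldsymbol N\boldsymbol e\})^{1/2}$,
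$$\sqrt D\ge\Big(\sum_j(\boldsymbol N)_{j,j}\mathbb E\xi_j^2\Big)^{1/2}-\Big(\vartheta^{-1}\sum_j\mathbb E\eta_j^2\Big)^{1/2}.\tag{D.7}$$

The matrix $\boldsymbol N^{-1}$ has the same eigenvalues as $\boldsymbol F_1=\boldsymbol\Psi^{-1}\boldsymbol K\boldsymbol\Psi^{-1}+\vartheta\boldsymbol I$. By the Cauchy–Schwarz inequality,
$$(\operatorname{Tr}\boldsymbol\Psi)^2\le\operatorname{Tr}(\boldsymbol F_1^{-1})\operatorname{Tr}(\boldsymbol\Psi\boldsymbol F_1\boldsymbol\Psi)\le\operatorname{Tr}(\boldsymbol N)\,\ell(1+\vartheta\kappa^2).$$
Substitute this bound, (D.4) and (D.5) into (D.7). Letting $R\to\infty$ and then $\vartheta\to0$ gives $D\ge(1-o(1))c_0k\lambda_{\rm a}^22^{-2R}$.

*Step 5: Achievability.* For (7), quantize $u_i$ with $\lfloor2^R\lambda_i/\lambda_{\rm g}\rfloor$ Lloyd–Max levels, as in [7], and use (1).

For (8), take $\boldsymbol A=\boldsymbol O(\boldsymbol\Lambda/\lambda_{\rm a})^{1/2}$. As in [2], the orthogonal matrix $\boldsymbol O$ is chosen so that $\boldsymbol K=\boldsymbol A\boldsymbol A^T$ has unit diagonal, which the Schur–Horn theorem permits. Use Lloyd–Max ADCs with $M=\lfloor2^R\rfloor$, let $\hat z_j=\mathbb E\{z_j|y_j\}$, and estimate $\boldsymbol u$ by $\boldsymbol A^{-1}\hat{\boldsymbol z}$. Since $\operatorname{Tr}(\boldsymbol A^{-T}\boldsymbol\Lambda^2\boldsymbol A^{-1})=k\lambda_{\rm a}^2$, it suffices to show that $\operatorname{Cov}(\boldsymbol z-\hat{\boldsymbol z})\preceq(1+o(1))d_M\boldsymbol I$.

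Expand $z-\hat z=\sum_{m\ge1}\beta_mH_m(z)$ in orthonormal Hermite polynomials, so that $\sum_m\beta_m^2=d_M$. The covariance equals $\sum_m\beta_m^2\boldsymbol K^{\circ m}$, where $\circ m$ denotes the entrywise power. The matrix $\boldsymbol K'=\boldsymbol K-\boldsymbol I/\kappa$ is positive semi-definite, with norm at most $\kappa$ and diagonal entries $1-1/\kappa$. Schur's bound on entrywise products gives
$$\boldsymbol K^{\circ m}\preceq\boldsymbol I+\boldsymbol K'^{\circ m}\preceq\big(1+\kappa(1-1/\kappa)^{m-1}\big)\boldsymbol I.$$

It remains to show that $\beta_m^2=o(d_M)$ for each fixed $m$. Since $\hat z$ is a conditional mean,
$$\beta_m=\mathbb E\{(z-\hat z)(H_m(z)-H_m(\hat z))\}.$$
The second factor tends to zero in mean square, because $\hat z\to z$ in mean square and all the moments of $\hat z$ are bounded. The Cauchy–Schwarz inequality completes the proof. ∎

### E. Proof of Theorem 4

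First let $\boldsymbol\Lambda=\boldsymbol I$, and fix a target distortion $d\in(0,1)$ per dimension. We work in nats. Fix $t>0$, and put $q=1-\Phi(t)$, $J=J(t)$, $\alpha=(1/d-1)/J$, and $p=\lfloor\alpha k\rfloor$. Draw a matrix $\boldsymbol A$ with independent rows $\boldsymbol g_j\sim\mathcal N(\boldsymbol0,\boldsymbol I_k)$, and define
$$y_j=\mathbf 1(\boldsymbol g_j^T\boldsymbol u>t\sqrt k),\qquad\boldsymbol w_j=\sum_{i\le j}(y_i-q)\boldsymbol g_i.$$

Given $\boldsymbol u$, the output $y_i$ depends only on the component of $\boldsymbol g_i$ along $\boldsymbol u$. Also $\|\boldsymbol u\|/\sqrt k\to1$ in probability. Suppose that $k\to\infty$ and $j/k\to a>0$. By the law of large numbers, the component of $\boldsymbol w_j/k$ along $\boldsymbol u$ tends to $a\phi(t)$, and the squared norm of its orthogonal part tends to $aq(1-q)$. Therefore, in probability,
$$\cos\angle(\boldsymbol u,\boldsymbol w_j)\to\sqrt{\frac{aJ}{1+aJ}}.\tag{E.1}$$

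*Distortion.* For $\hat{\boldsymbol u}=b\boldsymbol w_p/\sqrt k$, the same limits give
$$\tfrac1k\|\boldsymbol u-\hat{\boldsymbol u}\|^2\to(1-b\alpha\phi(t))^2+b^2\alpha q(1-q).$$
For the best constant $b$, this equals $1/(1+\alpha J)=d$. The convergence also holds in mean, since $\|\boldsymbol w_p\|\le\sqrt p\,\|\boldsymbol A\|_{\rm op}$ and $\|\boldsymbol A\|_{\rm op}/\sqrt k$ has bounded moments.

*Entropy.* For $j\ge2$, the variable $\zeta_j=\boldsymbol g_j^T\boldsymbol w_{j-1}/\|\boldsymbol w_{j-1}\|$ is standard Gaussian and is a function of $\boldsymbol A$ and $y_1,\dots,y_{j-1}$. Let $q_k=\Pr(y_j=1)$, which tends to $q$. The chain rule gives
$$H(\boldsymbol y|\boldsymbol A)\le p\,h_{\rm b}(q_k)-\sum_{j\ge2}I(y_j;\zeta_j).$$
A law with mean $\mu$ has relative entropy at least $\mu^2/2$ from $\mathcal N(0,1)$. Applying this to the two conditional laws of $\zeta_j$ yields
$$I(y_j;\zeta_j)\ge\frac{(\mathbb E\{\zeta_jy_j\})^2}{2q_k(1-q_k)},\qquad\mathbb E\{\zeta_jy_j\}=\mathbb E\Big\{\phi\Big(\frac{t\sqrt k}{\|\boldsymbol u\|}\Big)\cos\angle(\boldsymbol u,\boldsymbol w_{j-1})\Big\}.$$
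By (E.1) and Fatou's lemma,
$$\limsup_{k\to\infty}\frac{H(\boldsymbol y|\boldsymbol A)}k\le\alpha h_{\rm b}(q)-\frac J2\int_0^\alpha\frac{aJ}{1+aJ}\,da=\frac12\ln\frac1d+\Big(\frac1d-1\Big)\Big(\frac{h_{\rm b}(q)}J-\frac12\Big).$$
As $t\to\infty$, we have $h_{\rm b}(q)\sim qt^2/2$ and $J\sim qt^2$, so the last term vanishes.

Fix $\delta>0$ and a sufficiently large $t$. By Markov's inequality, the entropy for the drawn matrix is at most $k(\frac12\ln\frac1d+\delta)$ with probability bounded away from zero. Its distortion is at most $k(d+\delta)$ with probability tending to one. For all large $k$, some deterministic matrix therefore satisfies both bounds.

*General spectra.* Leave the components with $\lambda_i^2\le\theta$ unquantized. Divide the others into the groups
$$\theta(1+\delta)^{m-1}<\lambda_i^2\le\theta(1+\delta)^m,\qquad m=1,2,\dots$$
The number of groups is bounded in terms of $\beta$ and $\delta$. Apply the construction above to group $m$ with $d=(1+\delta)^{-m}$. Per component, the distortion is at most $\theta(1+\delta(1+\delta)\beta)$, and the entropy exceeds the corresponding term of (2) by $O(\delta)$.

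Groups too small for the construction are left unquantized. They contain a number of components bounded independently of $k$, each adding at most $\beta\theta$ to the distortion. Choosing $\delta$ small and then $k_0$ large proves both bounds. Rescaling the rows makes all the thresholds equal. ∎
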